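\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\np}{\medskip\noindent}
\newcommand{\point}[1]{\medskip\refstepcounter{subsection}\noindent{\bf \thesubsection.\ #1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Semidefinite Generalized Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized root system (GRS) in the sense of Dimitrov and Fioresi is a finite subset of a Euclidean space subject to three conditions on sums and differences. By their work in rank 2, and that of Cuntz and M\"uhlherr in general, every irreducible GRS of rank at least 2 is equivalent to a quotient of a root system. We keep the three conditions, drop finiteness, and allow any symmetric bilinear form for which no root has negative square. We classify the resulting irreducible systems in every rank at least 2 and every nullity. Apart from groups and untwisted extensions of finite GRSs, they form one classical series, one family over $G_2$, and five families over $F_4$ and its quotients.

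We then determine exactly which of them are equivalent to quotients of extended affine root systems. Besides groups there are two families of exceptions, and both occur already in nullity one. If roots of negative square are allowed, a lattice of rank 2 contains uncountably many inequivalent GRSs.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\np
Projecting a root system along some of its simple roots produces the systems studied by Kostant in \cite{Ko}. Such a projection is usually not invariant under reflections. It does retain the following properties, which Dimitrov and Fioresi \cite{DF} took as the definition of a generalized root system (GRS). For any two roots $\alpha,\beta\in R$,
\begin{enumerate}
\item[(G1)] if $\ip\alpha\beta<0$, then $\alpha+\beta\in R$;
\item[(G2)] if $\ip\alpha\beta>0$, then $\alpha-\beta\in R$;
\item[(G3)] if $\ip\alpha\beta=0$, then $R$ contains both or neither of $\alpha\pm\beta$.
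\end{enumerate}
In \cite{DF} the set $R$ is finite and the form is positive definite. It is shown there that GRSs admit quotients and that every irreducible GRS of rank 2 is equivalent, that is, linearly isomorphic, to a quotient of a root system. The same statement in all ranks at least 2 is \cite[Conjecture 5.8]{DF}. Cuntz and M\"uhlherr \cite{CM} proved it by means of the classification of finite Weyl groupoids \cite{CH}.

\np
Conditions (G1)--(G3) make sense for any symmetric bilinear form. They hold for affine root systems \cite{Ka} and for extended affine root systems \cite{Sa,AABGP}. They also hold for the projections of these systems, which in the affine case underlie the intersection arrangements of Iyama and Wemyss \cite{IW}. The classifications of root systems with a degenerate form in \cite{AABGP,Yo,LN}, and their analog for superalgebras in \cite{GS}, assume invariance under reflections, so they do not cover these projections. Affine simplicial arrangements and affine Weyl groupoids have been studied under other hypotheses in \cite{Cu,CMW,HL}.

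\np
Our purpose is to remove both definiteness and finiteness from the theorem of \cite{DF} and \cite{CM}. We assume only that no root has negative square. The form is then positive semidefinite. Its rank is called the rank of $R$, and the dimension of its radical is the nullity of $R$. Our first main result, Theorem \ref{thm:class}, is the following classification. \emph{An irreducible GRS of rank at least $2$ is a group, or has the form $\Phi+\Lambda$ with $\Phi$ a finite GRS and $\Lambda$ a subgroup of the radical, or belongs to one of three explicit lists: classical, of type $G_2$, and of type $F_4$.} No discreteness is assumed.

\np
The second main result, Theorem \ref{thm:conj}, settles the semidefinite version of the conjecture of Dimitrov and Fioresi. \emph{An irreducible GRS of rank at least $2$ which is not a group is equivalent to a quotient of an extended affine root system if and only if it lies outside two explicit families.} To see an exception, let $\delta$ span the radical and consider
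\[
\ZZ\delta\ \cup\ \{\text{short roots of }G_2\}+\ZZ\delta\ \cup\ \{\text{long roots of }G_2\}+k\ZZ\delta .
\]
This is a GRS for every $k\geq0$, but it is equivalent to a quotient only for $k=1,2,3$. In nullity one we obtain a list of all discrete examples and decide which of them come from affine Kac--Moody algebras, see Corollary \ref{cor:affine}. The hypothesis on squares cannot be dropped, as Proposition \ref{prop:wild} shows.

\np
Describing a system by its fibres over a finite one is the method of \cite{AABGP,Yo,LN}. There the Weyl group is used to compare different fibres. We use instead what we call ideals of a finite GRS. The notion is modelled on the ideal generated by the short roots in a Chevalley algebra of characteristic 2 or 3, cf.\ \cite{Ho}. The main step, Theorem \ref{thm:ideal}, determines the finite GRSs which have a proper ideal. It is proved directly from the axioms. The result of \cite{CM} is used only to recognize the systems $\Phi+\Lambda$ as quotients. For these systems the finite GRS $\Phi$, with its inner product, is a parameter of our classification. For the systems in the three explicit lists we also determine the possible forms.

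\np
Section \ref{sec:def} introduces ideals and fibres. Section \ref{sec:quot} extends the theorem on quotients from \cite{DF}. Section \ref{sec:ideal} treats finite GRSs with a proper ideal. The two main theorems are proved in Sections \ref{sec:class} and \ref{sec:ears}. Section \ref{sec:lists} contains the list in nullity one and the indefinite examples.

\section{Definitions and elementary properties}\label{sec:def}

\point{Definitions.}
Let $V$ be a finite dimensional real vector space with a symmetric bilinear form. We denote the radical by $V^0$ and the projection onto $\bar V=V/V^0$ by $v\mapsto\bar v$.

\begin{definition}
A \emph{GRS} in $V$ is a subset $R$ which contains $0$, spans $V$, and satisfies (G1)--(G3). Its \emph{image} is $\bar R\subset\bar V$, its \emph{rank} is $\dim\bar V$, and its \emph{nullity} is $\dim V^0$. A \emph{finite GRS} is a GRS in the sense of \cite{DF}: the set is finite and the form is positive definite.
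\end{definition}

\np
Taking $\alpha=0$ in (G3) gives $R=-R$. An \emph{equivalence} of GRSs is a linear isomorphism mapping one set of roots onto the other. It is an \emph{isomorphism} if it also multiplies the form by a positive constant.

\begin{proposition}\label{prop:psd}
If $\ip\alpha\alpha\geq0$ for all $\alpha\in R$, then the form is positive semidefinite. This holds whenever $\bar R$ is finite.
\end{proposition}

\begin{proof}
Write $v\in\ZZ R$ as a sum of as few roots as possible. By (G1) the summands have pairwise non-negative products, so $\ip vv\geq0$. The rational span of $R$ is dense in $V$, which gives the first claim. If $\ip\alpha\alpha<0$, then $2^k\alpha\in R$ for all $k\geq 0$, and $\bar R$ is infinite.
\end{proof}

\np
\emph{From now on, except in Section \ref{sec:indef}, the form is positive semidefinite.} The roots in $V^0$ are called \emph{isotropic}, and $R^\times$ is the set of the other roots. A non-empty set of non-isotropic vectors is \emph{connected} if it is not the union of two non-empty mutually orthogonal subsets. We call $R$ \emph{irreducible} if $R^\times$ is connected and every isotropic root is a difference of two elements of $R^\times$. The second requirement, taken from \cite{AABGP}, excludes isotropic roots unrelated to the rest of the system. By (G2), an irreducible GRS is determined by $R^\times$.

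\point{Finiteness of the image.}
Any subgroup spanning $V$ is a GRS. In rank at least 2 these are the only irreducible examples with infinite image.

\begin{proposition}\label{prop:finite}
If $R$ is irreducible of rank at least $2$, then $R$ is a group or $\bar R$ is finite.
\end{proposition}

\begin{proof}
Assume first that $\bar R$ is unbounded. Choose roots $\gamma_k$ with $\|\gamma_k\|\to\infty$ and $\bar\gamma_k/\|\gamma_k\|\to u$. Let $H$ be the group generated by $P=\{\alpha\in R\mid\ip{\bar\alpha}u>0\}$, and let $p,q$ be sums of elements of $P$. For large $k$, repeated use of (G2) shows that $\gamma_k-p$ and $\gamma_k-q$ are roots. Their product is positive, so $p-q\in R$. Thus $H\subset R$. If a root $\beta$ is not orthogonal to some $\alpha\in P$, then one of $\beta$, $\beta+\alpha$, $\beta-\alpha$ lies in $P\cup-P$, so $\beta\in H$. Hence each root lies in $H$ or is orthogonal to $H$. Irreducibility gives $R=H$.

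Assume now that $\bar R$ is bounded and infinite. Its closure $K$ is compact and satisfies (G1) and (G2). Since $\bar R$ has an accumulation point, (G2) provides nonzero $\alpha_k\in\bar R$ with $\alpha_k\to0$. We may assume that $\alpha_k/\|\alpha_k\|\to u$. By irreducibility, $\bar R$ contains a vector $w+cu$ with $0\ne w\perp u$ and $c>0$. Subtracting $\alpha_k$ from it repeatedly and passing to the limit, we get $w+[0,c]u\subset K$. It follows from (G2) that $K\cap\RR u=[-T,T]u$ for some $T>0$.

Let $w\neq0$ be any vector orthogonal to $u$ for which $Y=\{s\mid w+su\in K\}$ has a nonzero element. If $s\in Y$ is positive, then $[s-T,s]\subset Y$, and similarly for negative $s$. Hence $(-T,T)\subset Y$. The difference of the vectors $w\pm\frac23Tu$ is not in $K$, so $\|w\|^2\leq\frac49T^2$. Therefore $w+\frac56Tu$ and $w-\frac23Tu$ have negative product, and $2w+\frac16Tu\in K$. Thus $2w$ has the same property as $w$. Iterating, we contradict the boundedness of $K$.
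\end{proof}

\point{Ideals.}
In this subsection $\Phi$ is an irreducible finite GRS.

\begin{definition}
An \emph{ideal} of $\Phi$ is a non-empty set $N=-N\subset\Phi^\times$ such that $\alpha+\beta\in N$ whenever $\alpha\in N$, $\beta\in\Phi$, $\ip\alpha\beta<0$ and $\alpha+\beta\neq0$. We write $N'=\Phi^\times\setminus N$.
\end{definition}

\begin{lemma}\label{lem:ideal}
Let $N$ be an ideal of $\Phi$.
\begin{enumerate}
\item[(i)] If $\alpha\in N$, $\beta\in N'$ and $\ip\alpha\beta>0$, then $\alpha'=\beta-\alpha$ lies in $N$. Moreover $\ip\alpha{\alpha'}\geq0$ and $\alpha-\alpha'\in\Phi$.
\item[(ii)] $N$ spans the same space as $\Phi$, and each element of $N'$ is a sum of two elements of $N$.
\item[(iii)] A sum of two elements of $N'$ never lies in $N$.
\item[(iv)] $\Phi$ has a unique minimal ideal, and it is contained in every ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\alpha'\in N$ by definition, and $\ip\alpha{\alpha'}<0$ would give $\beta\in N$. Now apply (G2) or (G3).

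(ii) By (i), each root lies in the span of $N$ or is orthogonal to it. So $N$ spans, and (i) applies to every $\beta\in N'$.

(iii) If $\alpha=\beta+\beta'\in N$, then $\alpha$ has positive product with one of the summands. The other summand then lies in $N$.

(iv) By (ii), any two ideals contain roots $\alpha_1$ and $\alpha_2$ respectively with $\ip{\alpha_1}{\alpha_2}<0$. Either $\alpha_1=-\alpha_2$, or $\alpha_1+\alpha_2$ lies in both ideals. So their intersection is non-empty and hence is an ideal.
\end{proof}

\point{Fibres.}
Choose a complement of $V^0$ and identify it with $\bar V$. The \emph{fibre} of a set $R\subset V$ over $\alpha\in\bar V$ is $R_\alpha=\{s\in V^0\mid\alpha+s\in R\}$. Changing the complement replaces each $R_\alpha$ by $R_\alpha+h(\alpha)$, where $h:\bar V\to V^0$ is linear. We call this a \emph{shift}.

For $X\subset V^0$ we write $kX=\{kx\mid x\in X\}$. The set $X$ is a \emph{reflection space} if $2x-y\in X$ for all $x,y\in X$. In that case $X$ contains $y+\ZZ(x-y)$ and is stable under translation by $2(x-y)$. If also $0\in X$, then $X=-X$.

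\begin{proposition}\label{prop:fibres}
Let $R$ be a set spanning $V$. Assume that $\Phi=\bar R$ is finite, that $\Phi^\times=\Phi\setminus\{0\}$ is connected, and that $R_0=\bigcup_{\alpha\in\Phi^\times}(R_\alpha-R_\alpha)$. Then $R$ is an irreducible GRS if and only if the following hold for all $\alpha,\beta\in\Phi^\times$.
\begin{enumerate}
\item[(F1)] $R_\alpha$ is a reflection space and $R_{-\alpha}=-R_\alpha$.
\item[(F2)] If $\ip\alpha\beta<0$ and $\alpha+\beta\ne0$, then $R_\alpha+R_\beta\subset R_{\alpha+\beta}$.
\item[(F3)] If $\alpha\perp\beta$, $s\in R_\alpha$ and $t\in R_\beta$, then $s+t\in R_{\alpha+\beta}$ if and only if $s-t\in R_{\alpha-\beta}$.
\end{enumerate}
In this case $\Phi$ is a finite GRS, and $R_0=R_\beta-R_\beta$ for every $\beta$ in its minimal ideal.
\end{proposition}

\begin{proof}
The three conditions say exactly that $R=-R$ and that (G1)--(G3) hold for all pairs of roots which are not both isotropic. Assume that they hold. Clearly $\Phi$ satisfies (G1) and (G2). Let $\alpha\perp\beta$ be in $\Phi^\times$ with $\alpha+\beta\in\Phi$. For $r\in R_{\alpha+\beta}$ and $s\in R_\alpha$ we have $r-s\in R_\beta$ by (F2), so $R_{\alpha-\beta}\neq\emptyset$ by (F3). Thus $\Phi$ is a GRS.

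For fixed $\alpha\in\Phi^\times$, the roots $\beta\in\Phi^\times$ with $R_\beta-R_\beta\supset R_\alpha-R_\alpha$ form an ideal by (F2). Hence $R_0=R_\beta-R_\beta$ for $\beta$ in the minimal ideal. By (F1), $R_0+2R_0\subset R_0$. This gives (G3) for two isotropic roots.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $R$ be an irreducible GRS with finite image $\Phi$. Let $N$ be the minimal ideal of $\Phi$ and let $\Lambda=\ZZ R_0$. After a shift, $R_\alpha\subset\Lambda$ for all $\alpha\in\Phi$. If the rank is at least $2$ and $N$ is connected, then moreover $R_\alpha=\Lambda$ for all $\alpha\in N$.
\end{proposition}

\begin{proof}
Each fibre $R_\alpha$ lies in a single coset $f(\alpha)\in V^0/\Lambda$. If three elements of $\Phi^\times$ have sum zero, a longest one has negative product with each of the other two. So (F2) shows that $f(\alpha+\beta)=f(\alpha)+f(\beta)$ whenever $\alpha,\beta,\alpha+\beta\in\Phi$. By \cite[Proposition 1.6 and Corollary 1.12]{DF}, $\Phi$ contains a basis of simple roots, and every root is, up to sign, a sum of simple roots all of whose partial sums are roots. Shift so that $f$ vanishes on the simple roots. Then $f=0$.

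Under the additional assumptions, $N$ contains three roots with $\alpha+\beta+\gamma=0$. Let $\gamma$ be a longest one. Two applications of (F2) give
\[
R_\alpha+R_\gamma-R_\gamma\subset-R_\beta-R_\gamma\subset R_\alpha .
\]
Since $R_\gamma-R_\gamma=R_0$, we get $R_\alpha=\Lambda$. The roots with fibre $\Lambda$ now form an ideal, which must contain $N$.
\end{proof}

\begin{corollary}\label{cor:equiv}
An equivalence between irreducible GRSs with finite images maps radical onto radical. It therefore induces an equivalence of the images, and it identifies the fibres up to a shift.
\end{corollary}

\begin{proof}
A root $\sigma$ is isotropic if and only if $\ZZ\sigma\subset R$. The isotropic roots span $V^0$ by Proposition \ref{prop:normal}.
\end{proof}

\section{Quotients}\label{sec:quot}

\point{Quotients are GRSs.}
Let $R$ be an irreducible GRS with finite image. Let $U$ be a subspace spanned by roots such that $U\cap V^0=0$ and $\dim U<\dim\bar V$. Then $V=U\oplus U^\perp$. The \emph{quotient} $R/U$ is the image of $R$ under the projection $\pi:V\to U^\perp\cong V/U$. For finite GRSs this is the quotient of \cite{DF,CM}, and the next theorem is then \cite[Theorem 3.1]{DF}. As there, we divide by one root at a time.

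\begin{theorem}\label{thm:quot}
$R/U$ is an irreducible GRS.
\end{theorem}

\begin{proof}
By induction we may assume that $U=\RR\alpha$ with $\alpha\in R^\times$.

Suppose that $(R/U)^\times$ splits into two orthogonal parts, whose images span $W_1$ and $W_2$. Since $R^\times$ is connected, $\bar R$ contains vectors $w_i+t_i\bar\alpha$ with $0\ne w_i\in W_i$ and $t_i\neq0$, for $i=1,2$. These two vectors are not orthogonal, so their sum or difference lies in $\bar R$. Its projection lies in neither $W_1$ nor $W_2$, a contradiction.

Next let $\beta\in R$ and let $\pi(\beta)$ be isotropic. Write $\beta=\beta'-\beta''$, where $\beta''=0$ if $\beta\in R^\times$, and $\beta',\beta''\in R^\times$ otherwise. If $\pi(\beta')$ and $\pi(\beta'')$ are isotropic, choose a root $\gamma$ with $\ip\gamma{\beta'}<0$ and $\bar\gamma\notin\RR\bar\alpha$, and add it to both $\beta'$ and $\beta''$. In either case we obtain $\pi(\beta)$ as a difference of two non-isotropic elements of $R/U$. By Proposition \ref{prop:fibres}, it now suffices to check (G1)--(G3) for $\mu,\nu\in R/U$ with $\nu$ non-isotropic.

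Put $T_\mu=\{t\mid\mu+t\alpha\in R\}$. If $t\in T_\mu$ is positive then $t-1\in T_\mu$, and if it is negative then $t+1\in T_\mu$. If $0\in T_\mu$, then $T_\mu$ contains both or neither of $\pm1$. So either $T_\mu=\{0\}$, or $T_\mu$ contains numbers of both signs.

If neither $T_\mu$ nor $T_\nu$ is $\{0\}$, then $\mu$ and $\nu$ have lifts to $R$ with product smaller than $\ip\mu\nu$, and also lifts with product larger than $\ip\mu\nu$. All three axioms follow. Otherwise any two lifts have product $\ip\mu\nu$, which gives (G1) and (G2). For (G3), let $\mu\perp\nu$ and let $\eta\in R$ lift $\mu+\nu$. We can choose a lift $\nu'\in R$ of $\nu$ with $\ip\eta{\nu'}\geq\|\nu\|^2>0$. Then $\mu'=\eta-\nu'$ is a root which lifts $\mu$, so it is orthogonal to $\nu'$. Hence $\mu'-\nu'\in R$ and $\mu-\nu\in R/U$.
\end{proof}

\point{Six quotients of $F_4$.}
Given an orthogonal basis $\vep_1,\dots,\vep_n$, whose vectors may have different lengths, we put
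\[
C_n=\{0,\ \pm\vep_i\pm\vep_j\ (i\neq j),\ \pm2\vep_i\},\qquad BC_n=C_n\cup\{\pm\vep_i\}.
\]

\begin{example}\label{ex:F4}
Let $c=(c_1,\dots,c_n)$ be one of $(1,1,1,1)$, $(1,1,2)$, $(1,3)$, $(1,1,1)$, $(1,2)$, and let $\|\vep_i\|^2=1/c_i$. Let $\Psi=C_n$ if $\sum c_i=4$, and $\Psi=BC_n$ if $\sum c_i=3$. Define
\[
\Phi_c=\Psi\cup\Big\{\sum\pm c_i\vep_i\Big\},\qquad
N'=\Big\{\sum\pm c_i\vep_i\Big\}\cup\{\pm2\vep_i\mid c_i=1\}.
\]
Next let $a_1,a_2,a_3$ be unit vectors with sum zero, and define
\[
\Phi_{\rm hex}=\{0,\ \pm a_i,\ a_i-a_j,\ \pm2a_i\},\qquad N'=\{\pm2a_i\}.
\]
The system $\Phi_{(1,1,1,1)}$ is $F_4$. We write $e_1,\dots,e_4$ for its orthonormal basis, so that its short roots are $\pm e_i\pm e_j$. Up to scale, the other five systems are the following quotients of it.
\[
\begin{array}{l|l}
U\text{ is spanned by}&F_4/U\\ \hline
e_3-e_4&\Phi_{(1,1,2)}\\
2e_4&\Phi_{(1,1,1)}\\
e_2-e_3,\ 2e_4&\Phi_{(1,2)}\\
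e_2-e_3,\ e_3-e_4&\Phi_{(1,3)}\cong G_2\\
e_1+e_2+e_3+e_4,\ 2e_4&\Phi_{\rm hex}
\end{array}
\]
In each case $N'$ consists of the nonzero roots which are not images of short roots.
\end{example}

\section{Finite GRSs with a proper ideal}\label{sec:ideal}

\point{Statement.}

\begin{theorem}\label{thm:ideal}
Let $\Phi$ be an irreducible finite GRS of rank $n\geq2$ with minimal ideal $N$. If $N'\neq\emptyset$, then one of the following holds.
\begin{enumerate}
\item[(a)] $N=\{\pm\vep_1,\dots,\pm\vep_n\}$ for an orthogonal basis.
\item[(b)] $N$ is connected, $\Phi=C_n$ for an orthogonal basis, and $N'\subset\{\pm2\vep_1,\dots,\pm2\vep_n\}$.
\item[(c)] $N$ is connected, and $(\Phi,N')$ is isomorphic to one of the six pairs of Example \ref{ex:F4}.
\end{enumerate}
\end{theorem}

\np
The proof occupies the rest of this section.

\point{The disconnected case.}
Suppose that $N$ has connected components $N_1,\dots,N_r$ with $r\geq2$, and fix $i$. By Lemma \ref{lem:ideal}(ii) and irreducibility, there is a root $\beta=\alpha+\alpha'\in N'$ with $\alpha\in N_i$ and $\alpha'\in N_j$ for some $j\neq i$. If $\gamma\in N_i$ and $\ip\gamma\alpha>0$, then $\beta-\gamma=(\alpha-\gamma)+\alpha'$ lies in $N$. This forces $\gamma=\alpha$. Hence $N_i=\{\pm\alpha\}$, and (a) holds.

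From now on $N$ is connected. We call $\beta\in N'$ \emph{balanced} if $\ip\alpha\beta\in\{0,\pm\frac12\|\beta\|^2\}$ for all $\alpha\in N$.

\point{Unbalanced roots.}

\begin{lemma}\label{lem:unbal}
If $\beta\in N'$ is not balanced, then there is $a\in N$ such that $a\perp\beta-a$, $0<\ip a\beta<\frac12\|\beta\|^2$, and $2a\in N'$.
\end{lemma}

\begin{proof}
Consider the elements $t\beta+u\in N$ with $t>0$ and $u\perp\beta$. By Lemma \ref{lem:ideal}(i), $t<1$ and $(1-t)\beta-u\in N$. Among those with $t\neq\frac12$ choose $a=t\beta+u$ with $\|u\|$ maximal. We may assume that $t<\frac12$.

Suppose that $u=0$. Since $N$ is connected and $n\geq 2$, it contains a root $\alpha$ which is not proportional to $\beta$ and has $\ip\alpha\beta>0$. By maximality, $\alpha=\frac12\beta+u'$ with $0\neq u'\perp\beta$. But then $\alpha-a=(\frac12-t)\beta+u'\in N$ contradicts maximality. So $u\neq0$.

By Lemma \ref{lem:ideal}(i), $v=(\beta-a)-a=(1-2t)\beta-2u$ is a root. As $\ip v\beta>0$, the vector $2a=\beta-v$ is a root too. Suppose that $v\in N$. Maximality forces $1-2t=\frac12$. Lemma \ref{lem:ideal}(i), applied to $v$, then gives $4u\in\Phi$. Hence $a-4u=\frac14\beta-3u\in N$, again contradicting maximality. So $v\in N'$. This excludes $\ip a{\beta-a}>0$, and therefore $a\perp\beta-a$. Finally $2a\in N'$ by Lemma \ref{lem:ideal}(iii).
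\end{proof}

\point{The case without balanced roots.}
Assume that no element of $N'$ is balanced. By Lemma \ref{lem:unbal}, there is $h\in N$ with $2h\in N'$. Scale the form so that the shortest such roots have length 1. For any such $h$ of length 1 and any $\alpha\in N$ we claim that
\begin{equation}\label{eq:double}
|\ip\alpha h|<2,\qquad\text{and}\qquad 0<|\ip\alpha h|<1\ \text{ implies }\ \|\alpha\|\leq1 .
\end{equation}
Indeed, let $s=\ip\alpha h>0$. Lemma \ref{lem:ideal}(i) for $\beta=2h$ gives $\|\alpha\|^2\leq2s$. Since $\alpha\neq2h$, we get $s<2$. If $s<1$, the same inequality for $h-\alpha\in N$ reads $\|h-\alpha\|^2\leq2(1-s)$, that is, $\|\alpha\|\leq1$.

Apply Lemma \ref{lem:unbal} to $\beta=2h$. The resulting root $a$ has $\|a\|\geq1$ by our scaling, and $\|a\|\leq1$ by \eqref{eq:double}. From $a\perp2h-a$ we get $\ip ah=\frac12$. Thus $a_1=h$, $a_2=-a$, $a_3=a-h$ are unit vectors in $N$ with sum zero. By (G1) and Lemma \ref{lem:ideal}(iii), $2a_3$ lies in $N'$ as well. So \eqref{eq:double} holds for every $h\in H=\{\pm a_1,\pm a_2,\pm a_3\}$.

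For $\alpha\in N$ put $s_i=\ip\alpha{a_i}$. These numbers have sum zero and absolute values less than 2. Hence, if none of them satisfies $0<|s_i|<1$, one of them vanishes.

Suppose that $0<|s_i|<1$ for some $i$, say $0<s_1<1$. Then $\|\alpha\|\leq1$. The root $\alpha-2a_1\in N$ has products $s_1-2$, $s_2+1$, $s_3+1$ with the $a_i$, so its length exceeds 1. By \eqref{eq:double} and the preceding paragraph, one of these products vanishes. So $s_j=-1$ for some $j$, and $\alpha=-a_j\in H$.

If $\alpha\in N\setminus H$ is not orthogonal to $H$, we may therefore assume that $(s_1,s_2,s_3)=(s,-s,0)$ with $s\geq1$. Then $\alpha-a_1\in N$ has product $\frac12$ with $a_3$, so it lies in $H$. This gives $\alpha=a_1-a_2$. Conversely, $a_1-a_2=2a_1+a_3$ does lie in $N$, and likewise for the other indices. Since $N$ is connected, $N=H\cup\{a_i-a_j\mid i\neq j\}$.

Thus $N$ consists of the vectors of squared length 1 and 3 in the hexagonal lattice $\ZZ H$. The next squared lengths in this lattice are 4, 7 and 9. Any $\beta\in N'$ lies in $\ZZ H$, and $\|\beta-h\|^2\leq3$ whenever $h\in H$ and $\ip\beta h>0$. So $\|\beta\|<3$. If $\|\beta\|^2=7$, then $\ip\beta h=\frac12$ for some $h\in H$, and $\|\beta-h\|^2=7$, which is impossible. Hence $N'=2H$ and $\Phi=\Phi_{\rm hex}$.

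\point{The case of a balanced root.}
Let $2\vep_1\in N'$ be balanced, and put
\[
X=\{u\mid u\perp\vep_1,\ \vep_1+u\in N\}.
\]
By Lemma \ref{lem:ideal}(i), $X=-X$, $2X\subset\Phi$, and $\|u\|\leq\|\vep_1\|$ for $u\in X$. As $N$ is an ideal,
\begin{equation}\label{eq:X}
u\in X,\ \gamma\in\Phi,\ \gamma\perp\vep_1,\ \ip\gamma u>0\quad\text{imply}\quad u-\gamma\in X .
\end{equation}
Suppose that two distinct elements $u,u'\in X$ have positive product. Choose them with $\|u\|+\|u'\|$ maximal and $\|u\|\geq\|u'\|$. By \eqref{eq:X}, $u''=2u-u'\in X$. Since $\ip u{u''}>\|u\|^2$, we have $\|u''\|>\|u\|$, and the pair $u,u''$ contradicts our choice. Consequently $X\setminus\{0\}=\{\pm\vep_2,\dots,\pm\vep_m\}$ with pairwise orthogonal $\vep_i$.

Let $\Psi=BC_m$ if $0\in X$, and $\Psi=C_m$ otherwise. An element of $N$ which is not orthogonal to $\vep_1$ lies in $\pm\vep_1+X$. One which is orthogonal to $\vep_1$ but not to $X$ lies in $X-X$, by \eqref{eq:X}. Since $N$ is connected and spans, we obtain $N\subset\Psi$ and $m=n$. Taking differences of the roots $\vep_1+u$, we see that $\Psi\subset\Phi$, and that $N$ contains every nonzero element of $\Psi$ except possibly the roots $\pm2\vep_i$ with $\|\vep_i\|=\|\vep_1\|$.

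If $\Phi=\Psi$, then $\Psi=C_n$, because in $BC_n$ the set $\{\pm\vep_i\}$ would be a smaller ideal than $N$. This is case (b).

Otherwise let $\gamma=\sum c_i\vep_i\in\Phi\setminus\Psi$. Write $|\gamma|=\sum|c_i|$. As $\gamma\in N'$ is a sum of two elements of $\Psi$, the $c_i$ are integers and $|\gamma|\in\{3,4\}$. Changing signs of the $\vep_i$, we assume that all $c_i\geq0$. By Lemma \ref{lem:ideal}(i), a root $\alpha\in N$ for which both $|\gamma+\alpha|\geq3$ and $|\gamma-\alpha|\geq 3$ is orthogonal to $\gamma$. We apply this three times.
\begin{itemize}
\item[--] With $\alpha=\vep_i+\vep_j$, it shows that $c_i>0=c_j$ is impossible. So all $c_i$ are positive.
\item[--] With $\alpha=\vep_i-\vep_j$, it shows that $c_i\|\vep_i\|^2$ does not depend on $i$.
\item[--] With $\alpha=\vep_1$, it shows that $\Psi=C_n$ if $|\gamma|=4$.
\end{itemize}
If $|\gamma|=3$, then $\Psi=BC_n$ by parity. The case $c=(2,2)$ cannot occur. Indeed, the roots $\vep_1\pm\vep_2$ would be orthogonal, so connectedness would force $2\vep_2\in N$, and then $2\vep_1=\gamma-2\vep_2\in N$.

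After reordering $\vep_2,\dots,\vep_n$, the tuple $c$ is therefore one of the five in Example \ref{ex:F4}, and $c_i=\|\vep_1\|^2/\|\vep_i\|^2$. In particular, all elements of $\Phi\setminus\Psi$ have the form $\sum\pm c_i\vep_i$. If $c_i=1$, adding or subtracting $2\vep_i$ changes the $i$-th sign of such a root and yields another root outside $N$. So $2\vep_i\in N'$. At most one $c_i$ differs from 1 and $\Phi=-\Phi$, so all choices of signs occur. Hence (c) holds, and Theorem \ref{thm:ideal} is proved. \hfill$\square$

\section{Classification}\label{sec:class}

\point{List of irreducible GRSs with finite image.}\label{sec:list}
We specify only the non-isotropic roots. The isotropic roots are their isotropic differences, and $V$ is the span of the roots. Below, $\Lambda$ and $\Lambda'$ are subgroups of the radical. The families overlap in some obvious cases, such as $\Lambda'=\Lambda$.

\np
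{\bf Untwisted systems.} These are the sets $\Phi+\Lambda$, where $\Phi$ is an irreducible finite GRS.

\np
{\bf Classical systems.} Let $\vep_1,\dots,\vep_n$ be an orthogonal basis of $\bar V$ with $n\geq2$. Let $M$ be the set of indices $i$ for which $\|\vep_i\|$ is maximal. The system $R(S,L,E)$ has the roots
\[
\pm\vep_i+S,\qquad\pm\vep_i\pm\vep_j+L\ \ (i\neq j),\qquad\pm2\vep_i+L\ \ (i\notin M),\qquad\pm(2\vep_i+E)\ \ (i\in M).
\]
Here $S,L,E$ are reflection spaces with $0\in L$. The sets $S$ and $E$ may be empty, and $0\in S$ if $S\neq\emptyset$. We require:
\begin{enumerate}
\item[(R1)] $S+L\subset S$, \ $L+2S\subset L$, \ $L+E\subset L$;
\item[(R2)] $L$ is a group, unless $n=|M|=2$;
\item[(R3)] $E+2L\subset E$, unless $|M|=1$.
\end{enumerate}
The reducible case $n=|M|=2$, $S=E=\emptyset$ is excluded.

\np
{\bf Systems of type $G_2$.} Let $\Lambda'\subset\Lambda$, and let $\tau$ be a vector of the radical with $3\tau\in\Lambda$. With $a_i$ as in Example \ref{ex:F4}, the system $G_2(\Lambda,\Lambda',\tau)$ has the roots
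\[
\pm(a_i+\tau+\Lambda),\qquad a_i-a_j+\Lambda'\ \ (i\neq j).
\]

\np
{\bf Systems of type $F_4$.} Let $2\Lambda\subset\Lambda'\subset\Lambda$. Let $(\Phi,N')$ be one of the five pairs of Example \ref{ex:F4} other than $G_2$, and let $N=\Phi^\times\setminus N'$. The system $\Phi(\Lambda,\Lambda')$ has the roots $(N+\Lambda)\cup(N'+\Lambda')$.

\point{Classification theorem.}

\begin{theorem}\label{thm:class}
The sets listed above are irreducible GRSs. Every irreducible GRS of rank at least $2$ is a group or is isomorphic to one of them.
\end{theorem}

\begin{proof}
For the first claim we check (F1)--(F3). The untwisted case is clear.

In the classical case, (F2) follows from (R1) and (R2). Note here that $\ip{\vep_i+\vep_j}{\vep_i-\vep_j}<0$ implies $i\notin M$. Up to signs, (F3) is non-trivial only for the pairs $(\vep_i,\vep_j)$, and for the pairs $(\vep_i+\vep_j,\vep_i-\vep_j)$ with $\|\vep_i\|=\|\vep_j\|$. For the former it follows from $L+2S\subset L$. For the latter it follows from (R3) if $i,j\in M$, and from (R2) if $i,j\notin M$.

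In $G_2$ and $F_4$, a nonzero sum of two roots with negative product is long if both roots are long, and short otherwise. Together with $3\tau\in\Lambda$, this gives (F2). Condition (F3) is empty for $G_2$. For $F_4$ it concerns only pairs of short roots, where it follows from $2\Lambda\subset\Lambda'$. The other systems of type $F_4$ are the quotients of $F_4(\Lambda,\Lambda')$ by the subspaces of Example \ref{ex:F4}, so Theorem \ref{thm:quot} applies to them.

Conversely, let $R$ be irreducible of rank $n\geq2$ and not a group. By Propositions \ref{prop:finite} and \ref{prop:fibres}, $\Phi=\bar R$ is a finite GRS. Let $N$ be its minimal ideal and let $\Lambda=\ZZ R_0$. If $N'=\emptyset$, then $R$ is untwisted by Proposition \ref{prop:normal}. Otherwise we go through the cases of Theorem \ref{thm:ideal}.

\np
{\bf Cases (a) and (b).} In case (a), Lemma \ref{lem:ideal}(ii) gives $\Phi\subset BC_n$. By (G3), $\Phi$ contains both or neither of $\vep_i\pm\vep_j$. The graph formed by the pairs $\{i,j\}$ for which it contains both is connected by irreducibility, and hence complete by (G1).

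Shift so that the fibres over $\vep_1-\vep_2,\dots,\vep_{n-1}-\vep_n,\vep_n$ contain $0$. By (F2), so do the fibres over all $\vep_i-\vep_j$ and all $\vep_i$. It follows that all the roots $\pm\vep_i$ have the same fibre $S=-S$, and that $S+R_{\pm\vep_i\pm\vep_j}\subset S$. Now (F3) for $(\vep_i,\vep_j)$ with $t=0$ shows that the four roots $\pm\vep_i\pm\vep_j$ have a common fibre $L_{ij}\ni0$. For $l\in L_{ij}$ and $t\in S$, the same condition with $s=l+t$ gives $l+2t\in L_{ij}$. If $n\geq3$, the inclusions $L_{ij}+L_{jk}\subset L_{ik}$ show that all $L_{ij}$ equal one group $L$. If $n=2$, put $L=L_{12}$.

In case (b), we put $S=\emptyset$ and $L=\Lambda$. By Proposition \ref{prop:normal}, the roots $\pm\vep_i\pm\vep_j$ have fibre $L$ after a shift.

In both cases let $E_i=R_{2\vep_i}$. By (F2), $E_i+L\subset L$, so $E_i\subset L$. If $i\notin M$ and $j\in M$, then (F2) for the roots $\vep_i\pm\vep_j$ gives $L+L\subset E_i$. So $L$ is a group and $E_i=L$. If $i,j\in M$ are distinct, (F3) says that, for $s,t\in L$, we have $s+t\in E_i$ if and only if $s-t\in E_j$. Taking $t=0$ gives $E_i=E_j$. Taking $s=e+t$ with $e\in E_j$ gives $E_j+2L\subset E_j$. Thus $R$ is classical.

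\np
{\bf Case (c).} Shift as in Proposition \ref{prop:normal}. By Lemma \ref{lem:ideal}(iii), the fibres over $N'$ satisfy (F1)--(F3) on their own. So they define an irreducible GRS with image $N'\cup\{0\}$.

This image has no proper ideal. To see this, consider three roots with sum zero and pairwise negative products. An ideal which contains one of them contains all three. For $\Phi_{\rm hex}$ we use the triple $(2a_1,2a_2,2a_3)$. For $\Phi_c$ we use the triples $(2\vep_i,\gamma-2\vep_i,-\gamma)$, where $\gamma=\sum\pm c_j\vep_j$ has $i$-th coordinate 1. Here $\ip{\gamma-2\vep_i}{-\gamma}=2-\sum c_j<0$. Up to sign, these triples link all elements of $N'$.

Proposition \ref{prop:normal} therefore gives a group $\Lambda'\subset\Lambda$ and a linear map $g:\bar V\to V^0$ such that
\[
R_\alpha=\Lambda\ \ (\alpha\in N),\qquad R_\beta=g(\beta)+\Lambda'\subset\Lambda\ \ (\beta\in N').
\]

If $\Phi\cong G_2$, with short roots $\pm a_i$, shift by $-g$. The vectors $-g(a_i)$ are congruent modulo $\Lambda$ and have sum zero. So we obtain $G_2(\Lambda,\Lambda',-g(a_1))$.

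In the other five cases, call $b\in N$ a \emph{leg} if there is $a\in N$ with $a\perp b$ and $a\pm b\in N'$. For any $t\in\Lambda$, condition (F3) with $s=g(a+b)-t$ gives $g(2b)-2t\in\Lambda'$. Hence, once we know that legs exist, $2\Lambda\subset\Lambda'$ and $g(2b)\in\Lambda'$ for every leg $b$. The following roots are legs.
\[
\begin{array}{c|c|c|c|c}
F_4&\Phi_{(1,1,1)}&\Phi_{\rm hex}&\Phi_{(1,1,2)}&\Phi_{(1,2)}\\ \hline
\vep_i\pm\vep_j&\vep_i&a_i&\vep_1\pm\vep_2,\ 2\vep_3&\vep_1,\ 2\vep_2
\end{array}
\]
Let $Q=\ZZ\Phi$ and $Q'=\ZZ N'$. In the first three cases the listed legs generate $Q$. In the last two they generate the group of vectors of $Q$ with even last coordinate. Moreover, in these two cases the last coordinate of a vector of $Q'$ is congruent modulo 4 to twice its first coordinate. So in all five cases $Q'\cap2Q$ lies in the group generated by the doubled legs.

Therefore $g$ induces a map of $\mathbb F_2$-vector spaces $(Q'+2Q)/2Q\to\Lambda/\Lambda'$. Extend this map to $Q/2Q$, and lift the extension to a homomorphism $h:Q\to\Lambda$. The shift by $-h$ turns $R$ into $\Phi(\Lambda,\Lambda')$.
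\end{proof}

\section{Quotients of extended affine root systems}\label{sec:ears}

\point{Extended affine root systems.}
Let $\Delta^\times$ be a spanning set of non-isotropic vectors which is invariant under the reflections in its elements. Assume that its image is a finite irreducible root system, possibly non-reduced. The union $\Delta$ of $\Delta^\times$ and its isotropic differences is called an \emph{extended affine root system}. We require neither discreteness nor reducedness. So the definition includes the systems of \cite{Sa,AABGP} and the root systems of affine Kac--Moody algebras.

By the structure theorem for these systems, see \cite{AABGP} and \cite[Theorem 3.4]{Yo}, those of rank at least 2 are, up to isomorphism, exactly the following:
\begin{itemize}
\item[--] $\bar\Delta+\Lambda$ with $\bar\Delta$ of type $A$, $D$ or $E$;
\item[--] $R(S,L,E)$ with all $\vep_i$ of the same length;
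\item[--] $F_4(\Lambda,\Lambda')$;
\item[--] $G_2(\Lambda,\Lambda',0)$ with $3\Lambda\subset\Lambda'$.
\end{itemize}
In particular, these systems and their quotients are GRSs.

\begin{lemma}\label{lem:split}
There is a shift after which all fibres of $G_2(\Lambda,\Lambda',\tau)$ contain $0$ if and only if $3\tau\in\Lambda'+3\Lambda$. In this case the system is isomorphic to $G_2(\Lambda,\Lambda',0)$.
\end{lemma}

\begin{proof}
If $h$ is linear and $h(\alpha)\in R_\alpha$ for all $\alpha$, then $h(a_1)\in\tau+\Lambda$ and $3h(a_1)=h(a_1-a_2)+h(a_1-a_3)\in\Lambda'$. Conversely, changing $\tau$ modulo $\Lambda$, we may assume that $3\tau\in\Lambda'$. Then shift by $a_1\mapsto-\tau$, $a_2\mapsto-\tau$, $a_3\mapsto2\tau$.
\end{proof}

\point{Which GRSs are quotients.}

\begin{theorem}\label{thm:conj}
Let $R$ be an irreducible GRS of rank at least $2$ which is not a group. Then $R$ is equivalent to a quotient of an extended affine root system if and only if it is not isomorphic to one of the following:
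\begin{enumerate}
\item[(X1)] $R(S,L,E)$ with $E+2L\not\subset E$, and hence $|M|=1$;
\item[(X2)] $G_2(\Lambda,\Lambda',\tau)$ with $2\Lambda\not\subset\Lambda'$ and $3(\tau+\Lambda)\not\subset\Lambda'$.
\end{enumerate}
\end{theorem}

\point{Construction of the quotients.}\label{sec:constr}
Assume that $R$ is not as in (X1) or (X2). We use Theorem \ref{thm:class}.

By \cite[Theorem 1.1]{CM}, every irreducible finite GRS $\Phi$ of rank at least 2 is equivalent to a quotient $\bar\Delta/U$ of a finite root system, which may be taken irreducible. Then $\Phi+\Lambda$ is equivalent to $(\bar\Delta+\Lambda)/U$.

The systems of type $F_4$ are quotients of $F_4(\Lambda,\Lambda')$. For $G_2(\Lambda,\Lambda',\tau)$, each of the conditions $2\Lambda\subset\Lambda'$ and $3(\tau+\Lambda)\subset\Lambda'$ allows us to take $\tau=0$, by Lemma \ref{lem:split}. Under the first condition the system is a quotient of $F_4(\Lambda,\Lambda')$ by Example \ref{ex:F4}. Under the second it is itself an extended affine root system.

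Finally consider $R(S,L,E)$ with $E+2L\subset E$. If $|M|=n$, it is an extended affine root system. Otherwise $L$ is a group. Form $R(S,L,E)$ on an orthonormal basis consisting of $e_1,\dots,e_n$ and additional vectors $e_i'$ for $i\notin M$. Divide it by the span of the roots $e_i-e_i'$. For $i\notin M$ the fibre over $2\pi(e_i)$ becomes $L\cup E=L$, and the other fibres are unchanged. So $\vep_i\mapsto\pi(e_i)$ defines the required equivalence.

\point{The exceptions are not quotients.}
Consider the following two properties of an irreducible GRS $R$ with finite image $\Phi$.
\begin{enumerate}
\item[(P)] $R_{a+b}+2(R_a-R_a)\subset R_{a+b}$ whenever $a$, $b$, $a+b$ and $a-b$ lie in $\Phi^\times$.
\item[(P$^*$)] $R_\beta+2R_0\subset R_\beta$ for all $\beta\in\Phi^\times$.
\end{enumerate}
Clearly (P$^*$) implies (P), and both are invariant under equivalence by Corollary \ref{cor:equiv}. In $BC_n$ the only pairs $(a,b)$ to be considered in (P) are, up to signs, $(\vep_i,\vep_j)$ and $(\vep_i+\vep_j,\vep_i-\vep_j)$. So $R(S,L,E)$ satisfies (P) if and only if $E+2L\subset E$.

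Thus the systems (X1) fail (P), and the systems (X2) fail (P$^*$). The root system $G_2$ is not equivalent to a subset of $BC_2$, since its roots span six lines. Also, the condition $3(\tau+\Lambda)\subset\Lambda'$ is invariant under equivalence. Indeed, by Lemma \ref{lem:split} it says that $3\Lambda\subset\Lambda'$ and that all fibres contain $0$ after a shift. It therefore suffices to show that each quotient $R=\Delta/U$ of rank at least 2 satisfies one of the following:
\begin{enumerate}
\item[(i)] $\bar R\subset BC_n$ and (P) holds;
\item[(ii)] (P$^*$) holds;
\item[(iii)] $R\cong G_2(\Lambda,\Lambda',\tau)$ with $3(\tau+\Lambda)\subset\Lambda'$.
\end{enumerate}
If $\Delta$ has rank 2, then $U=0$ and this is clear. Assume that $\Delta$ has rank at least 3.

\np
{\bf $\Delta$ is classical.} Consider all systems whose non-isotropic roots are
\begin{equation}\label{eq:shape}
\pm\vep_i+S,\qquad\pm\vep_i\pm\vep_j+L,\qquad\pm2\vep_i+E_i ,
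\end{equation}
where $L$ is a group, $S$ is a union of cosets of $L$ with $2S\subset L$, and each $E_i\subset L$ is a union of cosets of $2L$. These systems satisfy (i), and $\Delta$ is one of them. We check that dividing by a non-isotropic root preserves this shape.

For a root $\pm\vep_i\pm\vep_j+l$, a change of signs and a shift, which preserve all the data, reduce us to the root $\vep_i-\vep_j$. The quotient identifies $\vep_i$ with $\vep_j$, and the new set $E_i$ is $L$. For a root $\vep_i+s$, we substitute $-s$ for $\vep_i$. This removes the index $i$ and changes nothing else. For a root $2\vep_i+e$, we substitute $-e/2$ for $\vep_i$. This removes the index $i$ and replaces $S$ by $S\cup(e/2+L)$. By induction, (i) holds for $R$.

\np
{\bf $\Delta$ is of type $A$, $D$, $E$ or $F_4$.} Let $\Lambda_1$ and $\Lambda_0$ be the fibres of $\Delta$ over short and long roots respectively. Then $2\Lambda_1\subset\Lambda_0\subset\Lambda_1$, with $\Lambda_1=\Lambda_0$ in the simply-laced case. Write $U=\{u+x(u)\mid u\in\bar U\}$, where $x:\bar U\to V^0$ is linear. Let $\alpha_U$ denote the orthogonal projection of $\alpha\in\bar\Delta$ to $\bar U$. Then
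\begin{equation}\label{eq:fibre}
R_\nu=\bigcup_{\alpha-\alpha_U=\nu}\big(\Delta_\alpha-x(\alpha_U)\big).
\end{equation}

The parabolic subsystem $\Delta_U=\bar\Delta\cap\bar U$ has root lattice $Q_U=\ZZ\bar\Delta\cap\bar U$. Choose a basis of $U$ consisting of roots, and let $Q_1\subset Q_U$ be the lattice generated by its image. Then $x(Q_1)\subset\Lambda_1$. By \eqref{eq:fibre}, all fibres of $R$ are stable under $\Lambda_0$, and $R_0\subset\Lambda_1+x(Q_U)$. Hence (P$^*$) holds if $Q_1=Q_U$. In the simply-laced case it holds as soon as $2Q_U\subset Q_1$.

In type $F_4$ we have $\dim U\leq2$. So $Q_1\neq Q_U$ only if $\Delta_U$ is of type $B_2$, and then we may assume that $\bar U$ is spanned by $e_3$ and $e_4$. In that case $\bar R=BC_2$, on the orthonormal basis $e_1,e_2$. By Theorem \ref{thm:quot} and case (a) in the proof of Theorem \ref{thm:class}, $R$ is classical with $|M|=2$. So (i) holds.

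In the simply-laced case, $Q_1$ is the root lattice of a closed subsystem of full rank in $\Delta_U$. Such subsystems are known from \cite{BdS}.
\begin{itemize}
\item[--] In type $A$ there is no proper one.
\item[--] In $D_k$ they are the products $D_{k_1}\times\dots\times D_{k_r}$ with all $k_i\geq2$. Their lattices contain $2\ZZ^k$.
\item[--] In $E_6$ the proper ones are $A_5\times A_1$ and $A_2^3$. Their lattices have index 2 and 3 respectively.
\end{itemize}
Since $\bar U$ has codimension at least 2, we get $2Q_U\subset Q_1$, except when $\bar\Delta=E_8$, $\Delta_U=E_6$, and $Q_1$ is the root lattice of $A_2^3$.

In this last case $\bar R\cong G_2$. Its long roots come only from the six roots of $E_8$ orthogonal to $E_6$, so their fibres equal $\Lambda_0$. Thus $R=G_2(\Lambda,\Lambda_0,\tau)$ for some $\Lambda$ and $\tau$. Every $\alpha_U$ is a weight of $A_2^3$, so $3\alpha_U\in Q_1$. Now \eqref{eq:fibre} gives $3(\tau+\Lambda)\subset\Lambda_0$, which is (iii). This completes the proof of Theorem \ref{thm:conj}. \hfill$\square$

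\section{Affine and indefinite GRSs}\label{sec:lists}

\point{List of affine GRSs.}
Call a GRS \emph{affine} if it has finite image and nullity one, and generates a discrete group. We identify its radical with $\RR$.

\begin{corollary}\label{cor:affine}
Every irreducible affine GRS of rank at least $2$ is isomorphic to one of the following, where $S\in\{\emptyset,\ZZ,\frac12\ZZ\}$:
\begin{enumerate}
\item[(1)] $\Phi+\ZZ$, where $\Phi$ is an irreducible finite GRS;
\item[(2)] $R(S,\ZZ,E)$ with $E\in\{\emptyset,\ \ZZ,\ 2\ZZ,\ 1+2\ZZ\}$;
\item[(3)] $G_2(\ZZ,2\ZZ,0)$, $G_2(\ZZ,3\ZZ,0)$, or one of the five systems $\Phi(\ZZ,2\ZZ)$ of type $F_4$;
\item[(4)] $R(S,\ZZ,c+k\ZZ)$ with $|M|=1$, $c\in\ZZ$, and $k=0$ or $k\geq3$;
\item[(5)] $G_2(\ZZ,k\ZZ,0)$ with $k=0$ or $k\geq4$, or $G_2(\ZZ,3k\ZZ,\frac13)$ with $k\geq0$.
\end{enumerate}
The systems in {\rm(1)--(3)} are equivalent to quotients of root systems of affine Kac--Moody algebras. Those in {\rm(4)} and {\rm(5)} are not.
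\end{corollary}

\begin{proof}
A reflection space in $\ZZ$ with at least two elements is the arithmetic progression through a closest pair of its elements. So the list follows from Theorem \ref{thm:class} by rescaling the radical. In type $G_2$ we also use Lemma \ref{lem:split}, and the fact that changing the sign on the radical replaces $\tau$ by $-\tau$. The systems in (4) and (5) fall under (X1) and (X2).

For the root systems of affine algebras we refer to \cite[Proposition 6.3]{Ka}. The construction of Section \ref{sec:constr} realizes (1) by untwisted affine root systems. It realizes (3) by $F_4(\ZZ,2\ZZ)=E_6^{(2)}$ and $G_2(\ZZ,3\ZZ,0)=D_4^{(3)}$.

For (2), start from $R(\emptyset,\ZZ,E)$ on an orthonormal basis with $m$ elements. This is $D_m^{(1)}$, $C_m^{(1)}$ or $A_{2m-1}^{(2)}$, with the usual identifications in low rank. Let $d\in\{0,1\}\subset V^0$. By the computation following \eqref{eq:shape}, dividing by $e_p-e_q$ and $e_p+e_q+d$ removes two basis vectors and adds $d/2+\ZZ$ to $S$. This produces each of the three sets $S$. The indices outside $M$ are then obtained as in Section \ref{sec:constr}.
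\end{proof}

\np
Requiring a base, that is, a linearly independent set of roots of which every root is a non-negative or non-positive integer combination, does not remove the exceptions. For instance, let $M=\{1\}$ and let $\delta$ be the element 1 of the radical. Then $R(\emptyset,\ZZ,k\ZZ)$ is a subset of $C_n+\ZZ\delta$ and contains its base $2\vep_1,\ \vep_2-\vep_1,\dots,\vep_n-\vep_{n-1},\ \delta-2\vep_n$.

\point{Roots of negative square.}\label{sec:indef}
By Proposition \ref{prop:psd}, our standing assumption on the form excludes only the GRSs which have a root of negative square. We do not classify these. The next result shows that the conjecture of \cite{DF} has no Kac--Moody analog for them.

\begin{proposition}\label{prop:wild}
There is a form of signature $(1,1)$ on $\RR^2$ for which $\ZZ^2$ contains uncountably many pairwise inequivalent GRSs. Each has base $\{(1,0),(0,1)\}$ and has no two orthogonal nonzero roots. Only countably many of them can be equivalent to quotients of Kac--Moody root systems.
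\end{proposition}

\begin{proof}
Let $\mu=1/\sqrt2$, and give $(m,n)$ the square $(m-\mu n)^2-5n^2$. For $1\leq\lambda\leq2$ put
\[
P_\lambda=\{(m,n)\in\ZZ^2\mid n\geq1,\ 0\leq m\leq\lambda n\},\qquad R_\lambda=\{0,\pm(1,0)\}\cup P_\lambda\cup-P_\lambda .
\]
On $P_\lambda$ we have $|m-\mu n|\leq2n$. So any two elements of $P_\lambda$ have negative product, and their sum lies in $P_\lambda$. The product of $(1,0)$ with $(m,n)\in P_\lambda$ is $m-\mu n\neq0$. If it is positive, then $(m-1,n)\in P_\lambda$. If it is negative, then $m<n$ and $(m+1,n)\in P_\lambda$. Hence $R_\lambda$ is a GRS.

The sets $R_\lambda$ are distinct, and any equivalence between two of them lies in the countable group $GL_2(\ZZ)$. So they form uncountably many equivalence classes. On the other hand, there are only countably many Kac--Moody root systems, and each has only countably many subspaces spanned by roots.
\end{proof}

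\end{document}
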